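\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{ntt}[equation]{}

\newcommand{\Mot}{\mathcal{M}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\zz}{\mathbb{Z}}

\title[Equivariant Rost motives and the characteristic map]
{Equivariant Rost motives and the characteristic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Petrov and Semenov, which decomposes the equivariant Chow motive
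modulo $p$ of the variety of full flags of a split semisimple group into Tate twists of one indecomposable motive.
We obtain the decomposition on the split variety itself, from the Bruhat decomposition and a degree argument,
and deduce from it the decomposition of the twisted forms with maximal $J$-invariant.
\end{abstract}

\maketitle

\section{Introduction}

Generalized Rost motives are the building blocks of the motives of twisted varieties of full flags.
Let $G$ be a split semisimple group with a Borel subgroup $B$, let $\xi$ be a $1$-cocycle with values in $G$,
and let $p$ be a prime. Petrov, Semenov and Zainoulline showed in \cite{PSZ08} that modulo $p$ the motive of
${}_\xi(G/B)$ is a sum of Tate twists of one indecomposable motive $R_p(\xi)$, whose size is measured by the
$J$-invariant of $\xi$.

Petrov and Semenov found an equivariant counterpart of this result \cite[Thm.~5.10]{PS17}.
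Namely, the $G$-equivariant motive of $G/B$ modulo $p$ is a sum of Tate twists of one indecomposable motive
$R_{p,G}(G)$, with explicit multiplicities. The Poincar\'e series of this motive equals
$\prod_i(1-t^{d_{i,p}})^{-1}$, where $d_{i,p}$ are Kac's degrees from \cite{Kac85}, and over a splitting field
it projects to $R_p(\xi)$ whenever the $J$-invariant of $\xi$ is maximal.

Their proof starts from the decomposition of \cite{PSZ08}. They determine the rational cycles on $G/B$ using
\cite{KM06} and \cite{PS10}, pass to $G/B\times G/B$ by the Chernousov--Merkurjev method, and lift projectors and
isomorphisms by means of a nilpotence theorem proved in torus-equivariant Chow groups.
Related work translates such decompositions into the language of modules over Hecke-type algebras
\cite{NPSZ18}, matches equivariant decompositions with those of versal flag varieties \cite{CNZ21}, and treats the
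twisted forms through a coaction of the Chow ring of $G$ \cite{PS21}.

In the present article we go in the opposite direction and begin with the split variety. The main point is the following.
The graded ring $A$ of equivariant correspondences on $G/B$ is bounded below, and a projector $e$ which
fixes $1\in\Ch^0(G/B)$ differs from the identity by left multiples of elements of negative degree.
Thus, $e$ both fixes and kills the elements of lowest degree in $A/AeA$, so that $AeA=A$.
By the Krull--Schmidt theorem only one indecomposable motive occurs, up to twists.
Its copies are then counted by the image of the characteristic map.

We carry this out in Section~\ref{secequi} and obtain the decomposition, the multiplicities and the Poincar\'e series
(Theorem~\ref{tmain}). That section needs no twisted forms, no nilpotence theorem and no lifting of projectors.
In Section~\ref{sectwist} we identify the twist of $R_{p,G}(G)$ with $R_p(\xi)$ already over the field of definition of $\xi$
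(Theorem~\ref{ttwist}). There we use the definition of the $J$-invariant and Rost nilpotence, but not the decomposition
theorem of \cite{PSZ08}. The two theorems together contain all assertions of \cite[Thm.~5.10]{PS17}.
Finally, in Section~\ref{secbase} we record the consequences for torsors over a smooth base.

Several ingredients are borrowed. The ring $A$ is the nil-Hecke ring of Kostant and Kumar \cite{KK86}
(see \cite{NPSZ18}), although we need none of its relations. Singling out the summand which carries $\Ch^0$, and producing
projectors as powers, are devices from Karpenko's theory of upper motives \cite{Ka13}. Looking at elements of extreme degree
is standard in the highest weight theory of graded algebras, see e.g.\ \cite{HN91}.
For twisted forms a relation between multiplicities and rational cycles is known, see \cite[Thm.~5.5]{PS10} and
\cite[Section~3]{Zh22}. The idea of controlling the $J$-invariant by the coproduct comes from \cite{PS21}.

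\section{Definitions and notation}

\begin{ntt}[Algebraic groups]\label{ngroups}
We fix an arbitrary field $F$, a prime $p$, and a split semisimple group $G$ of rank $l$ over $F$ with a Borel subgroup $B$
and Weyl group $W$. Put $X=G/B$ and $n=\dim X$. For $w\in W$ let $X_w\subset X$ be the Schubert variety of dimension $\ell(w)$.

We write $\Ch$ and $\Ch_G$ for the ordinary and the equivariant Chow rings modulo $p$ (see \cite{Ful}, \cite{EG98}).
For a graded vector space $U$ we denote by $U^+$ its part of positive degree and by $P(U,t)$ its Poincar\'e series. Set
$$S=\Ch_G(X)=\Ch(BB),\qquad V=\Ch(X),\qquad H=\Ch(G).$$
These rings do not change under field extensions, and $S$ is a polynomial ring in $l$ variables of degree $1$.
The classes $[X_w]$ form a basis of $V$, and the intersection pairing on $V$ is perfect \cite{De74}.
Forgetting the action gives the {\it characteristic map} $\varphi\colon S\to V$. We put
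$$C=\Im\varphi,\qquad I_p=\Ker\varphi.$$

By a theorem of Grothendieck \cite{Gr58}, for a $B$-torsor $E\to Y$ over a smooth variety the pullback induces an isomorphism
\begin{equation}\label{fgroth}
\Ch(Y)/S^+\Ch(Y)\simeq\Ch(E),
\end{equation}
where $S$ acts through the characteristic classes of the torsor.
In particular, the pullback $q\colon V\to H$ is surjective with kernel $C^+V$.
\end{ntt}

\begin{ntt}[Combinatorial parameters]
Let $e_1,\ldots,e_l$ be the degrees of the fundamental polynomial invariants of $G$. By \cite{Kac85} one has
$$H\simeq(\zz/p)[x_1,\ldots,x_r]/(x_1^{p^{k_1}},\ldots,x_r^{p^{k_r}}),\qquad \deg x_j=d_j,\quad d_1\le\ldots\le d_r,$$
and $I_p$ is generated by a homogeneous regular sequence of degrees $d_{1,p},\ldots,d_{l,p}$
(see also the proof of \cite[Thm.~1]{Za07}). These two facts define the numbers $r$, $d_j$, $k_j$, $d_{i,p}$;
we will not need their values. We have
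\begin{equation}\label{fseries}
\begin{aligned}
P(S,t)&=\frac{1}{(1-t)^l}, &\qquad P(V,t)&=\prod_{i=1}^l\frac{1-t^{e_i}}{1-t},\\
P(C,t)&=\prod_{i=1}^l\frac{1-t^{d_{i,p}}}{1-t}, &\qquad P(H,t)&=\prod_{j=1}^r\frac{1-t^{d_jp^{k_j}}}{1-t^{d_j}}.
\end{aligned}
\end{equation}
\end{ntt}

\begin{ntt}[Equivariant motives]
All motives are Chow motives with $\zz/p$-coefficients. The Tate twist by $i\in\zz$ is written $N\{i\}$.
Let $M=\Mot_G(X)$ be the equivariant motive of $X$, and set
$$A=\bigoplus_{d\in\zz}A^d,\qquad A^d=\Hom(M,M\{d\})=\Ch_G^{n+d}(X\times X).$$
This is a graded ring with the product $ab:=b\circ a$, and $A^d=0$ for $d<-n$.
The forgetful map $\rho\colon A\to\Ch(X\times X)$ respects composition.

The ring $A$ acts on the left on $S$ and on $V$ by pullback; for $v\in V$ this means
$av=\pr_{1*}(\rho(a)\cdot\pr_2^*v)$. The map $\varphi$ is $A$-linear, so $C$ is an $A$-submodule of $V$.
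We embed $S$ in $A$ by the pushforward along the diagonal. Then $sa=\pr_1^*(s)\cdot a$ and $sv=\varphi(s)\cdot v$ for $s\in S$.

For an equivariant motive $N$ let $\Ch(N)$ be the Chow group of the underlying ordinary motive, and put
$$P(N,t)=P(\Ch_G(N),t),\qquad C(N)=\Im\big(\Ch_G(N)\to\Ch(N)\big).$$
The functors $\Ch_G$, $\Ch$ and $C$ are additive and contravariant, and the twist $\{i\}$ raises their degrees by $i$.
On the summand $(X,f)$ of $M$ given by a projector $f\in A^0$ they take the values $fS$, $fV$ and $fC$.

We will use two facts from algebra. In a finite ring some positive power of each element is idempotent.
In a pseudo-abelian category, a summand of a finite direct sum of objects with local endomorphism rings is isomorphic
to the sum of some of these objects (the Krull--Schmidt theorem).
\end{ntt}

\section{The equivariant motive of the variety of full flags}\label{secequi}

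We identify the first projection $X\times X\to X$ with the bundle $G\times^BX\to G/B$ and define
$$\partial_w=[G\times^BX_w]\in A^{-\ell(w)}.$$
Notice that $\partial_1$ is the class of the diagonal, i.e., the unit of $A$, and that all other $\partial_w$ have negative degree.

\begin{lem}\label{lbruhat}
{\rm(a)} One has $A=\sum_{w\in W}S\partial_w$.

{\rm(b)} For every non-zero $v\in V^d$ there is $\delta\in A^{-d}$ with $\delta v=1$.
\end{lem}
\begin{proof}
(a) The Schubert cells stratify $G\times^BX$ by $G$-stable bundles of affine spaces over $X$, whose closures are the
$G\times^BX_w$. The pullback to such a bundle is surjective, and the claim follows from the localization sequence
(see \cite[Prop.~1.8 and~1.9]{Ful}, \cite{EG98}).

(b) Choose $w$ of length $d$ with $\deg([X_w]\cdot v)\ne0$. The element $\partial_wv$ lies in $V^0=\zz/p$, and restricting
to the point $B\in X$ we see that it equals this degree. So a scalar multiple of $\partial_w$ will do.
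\end{proof}

By (a) all groups $A^d$ are finite. Hence every summand of $M$ is a finite sum of indecomposable motives, and these have
local endomorphism rings.

\begin{lem}\label{lupper}
There is an indecomposable summand $R=(X,e)$ of $M$ with $C(R)=C^0$.
\end{lem}
\begin{proof}
Let $m$ be the top degree of $C$. Take $u\in S^m$ with $\varphi(u)\ne0$, and $\delta\in A^{-m}$ with $\delta\varphi(u)=1$.
The element $\delta u\in A^0$ fixes $1\in C$, and it kills $C^+$, since $\varphi(u)\cdot C^+=0$.
So an idempotent power $f$ of $\delta u$ satisfies $fC=C^0$. This space is one-dimensional, and therefore it equals $C(R)$
for one of the indecomposable summands $R$ of $(X,f)$.
\end{proof}

We fix $R$ and $e$ from now on. Observe that $e$ fixes $1\in V$.

\begin{lem}\label{lfull}
One has $AeA=A$.
\end{lem}
\begin{proof}
By Lemma~\ref{lbruhat}(a) we can write $e=c+\sum_{w\ne1}s_w\partial_w$ with $c\in\zz/p$ and $s_w\in S$.
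Applying both sides to $1\in V$ we get $c=1$.
Suppose that the graded $A$-module $A/AeA$ is non-zero. As it is bounded below, it has a non-zero homogeneous
element $z$ of least degree. Then $\partial_wz=0$ for all $w\ne1$, whence $z=ez=0$, a contradiction.
\end{proof}

\begin{prop}\label{psummand}
Every summand $N$ of $M$ is isomorphic to $\bigoplus_{i\ge0}R\{i\}^{\oplus m_i}$, where $m_i=\dim C(N)^i$.
\end{prop}
\begin{proof}
By Lemma~\ref{lfull} we have $1=\sum_ja_jeb_j$ with $a_j\in A^{n_j}$ and $b_j\in A^{-n_j}$. This says that the composite
$$M\xrightarrow{(a_je)}\bigoplus_jR\{n_j\}\xrightarrow{(eb_j)}M$$
is the identity. By the Krull--Schmidt theorem $N$ is a sum of Tate twists of $R$.
Each copy of $R\{i\}$ contributes to $C(N)$ exactly one line, placed in degree $i$.
\end{proof}

It remains to express $P(C,t)$ through the parameters $e_i$, $d_j$, $k_j$. This amounts to the freeness of $V$ over $C$,
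which is known (see \cite{Kac85}, \cite[Section~5]{PSZ08}), but which also follows from the proposition.

\begin{lem}\label{lfree}
The multiplication map $C\otimes eV\to V$ is bijective. Consequently, $q$ maps $eV$ isomorphically onto $H$.
\end{lem}
\begin{proof}
Lift a homogeneous basis of $C$ to homogeneous elements $s_j\in S$ and consider the morphism
$$\alpha=(s_je)\colon M\to\bigoplus_jR\{\deg s_j\}.$$
The map $C(\alpha)$ is bijective, because $C(R)=C^0$. By Proposition~\ref{psummand} the target of $\alpha$ is isomorphic to $M$,
so we may regard $\alpha$ as an element of $A^0$. An idempotent power $f$ of it acts on $C$ as the identity.
Then $C(X,1-f)=0$, and $f=1$ by the same proposition. Thus, $\alpha$ is an isomorphism.

The map $\Ch(\alpha)$ sends $(v_j)\in\bigoplus_j eV$ to $\sum_j\varphi(s_j)v_j$, which proves the first claim.
Reducing modulo $C^+$ we get the second one.
\end{proof}

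\begin{thm}\label{tmain}
Let $G$ be a split semisimple group of rank $l$ over a field and $p$ a prime. The equivariant motive $R_{p,G}(G):=R$
is indecomposable, and with $\zz/p$-coefficients
$$\Mot_G(G/B)\simeq\bigoplus_{i\ge0}R_{p,G}(G)\{i\}^{\oplus c_i},\qquad
\sum_{i\ge0}c_it^i=\prod_{i=1}^l\frac{1-t^{e_i}}{1-t}\prod_{j=1}^r\frac{1-t^{d_j}}{1-t^{d_jp^{k_j}}}.$$
Moreover,
$$P(R_{p,G}(G),t)=\frac{1}{(1-t)^l}\prod_{j=1}^r\frac{1-t^{d_jp^{k_j}}}{1-t^{d_j}}\prod_{i=1}^l\frac{1-t}{1-t^{e_i}}
=\prod_{i=1}^l\frac{1}{1-t^{d_{i,p}}}.$$
\end{thm}
\begin{proof}
Proposition~\ref{psummand} for $N=M$ gives the decomposition with $\sum c_it^i=P(C,t)$.
Taking $\Ch_G$ we obtain $P(R,t)=P(S,t)/P(C,t)$. By Lemma~\ref{lfree} we have $P(C,t)=P(V,t)/P(H,t)$.
Now all formulas follow from~\eqref{fseries}.
\end{proof}

\begin{rem}
The construction is explicit: by Proposition~\ref{psummand} the idempotent power $f$ of $\delta u$ in the proof
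of Lemma~\ref{lupper} already satisfies $(X,f)\simeq R_{p,G}(G)$.
\end{rem}

\begin{example}
For $G$ of type $\mathrm{G}_2$ and $p=2$ the degrees $d_{i,p}$ are $2$ and $3$, so $P(C,t)=1+2t+2t^2+t^3$ and
$$M\simeq R\oplus R\{1\}^{\oplus2}\oplus R\{2\}^{\oplus2}\oplus R\{3\}.$$
The projector of $R$ is a power of $\partial_wu$ for a cubic form $u\in S$ and a suitable $w$ of length~$3$.
\end{example}

\section{Twisted forms with maximal $J$-invariant}\label{sectwist}

Let $\xi$ be a $1$-cocycle with values in $G$ over a field extension $K/F$. Let $E$ be the corresponding torsor and
$Y=E/B={}_\xi X$. For smooth $G$-varieties $X'$ the maps
$$\tau\colon\Ch_G(X')\to\Ch_G(E\times X')=\Ch(E\times^GX')$$
commute with products, pullbacks and proper pushforwards \cite{EG98}. So they define an additive functor $\tau$ from
equivariant motives to motives over $K$, which respects Tate twists and sends $M$ to $\Mot(Y)$.

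Fix a splitting field $L$ of $\xi$ and a trivialization of $E_L$. Then $\tau(a)_L=\rho(a)$ for all $a\in A$.
Hence the subring of rational cycles
$$C_\xi=\Im\big(\Ch(Y)\to\Ch(Y_L)=V\big)$$
is an $A$-submodule of $V$, and it contains $C$.

We recall two definitions from \cite{PSZ08}. Order the tuples $\mu\in\zz_{\ge0}^r$, and with them the monomials $x^\mu\in H$,
first by the degree $\sum_id_i\mu_i$, and for equal degrees by the last entry in which they differ.
This total order is compatible with addition. The $J$-invariant of $\xi$ is the tuple $(j_1,\ldots,j_r)$, where $j_i$ is the least $j<k_i$
such that $x_i^{p^j}$ is the greatest monomial of an element of $q(C_\xi)$, and $j_i=k_i$ if there is no such $j$.
It is {\it maximal} if it equals $(k_1,\ldots,k_r)$.
The motive $R_p(\xi)$ is the indecomposable summand of $\Mot(Y)$ with $\Ch^0(R_p(\xi)_L)\ne0$.

The next lemma is one half of \cite[Lemma~5.8]{PS17}. We prove it directly from the definition.

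\begin{lem}\label{lrational}
If the $J$-invariant of $\xi$ is maximal, then $C_\xi=C$.
\end{lem}
\begin{proof}
We show first that $D:=q(C_\xi)$ equals $\zz/p$. By~\eqref{fgroth} the ring $D$ is the image of $\Ch(E)\to\Ch(E_L)=H$.
Since $X$ is cellular, \eqref{fgroth} also gives $\Ch(Z\times G)=\Ch(Z)\otimes H$ for every smooth $Z$.
So the multiplication of $G$ induces a coproduct $\Delta\colon H\to H\otimes H$. Over $L$ the action $E\times G\to E$ turns into this
multiplication, whence $\Delta(D)\subset D\otimes H$.

Suppose that $D^+\ne0$, and let $y\in D^+$ be a non-zero homogeneous element of least degree. Then
$\Delta(y)=y\otimes1+1\otimes y$. Let $x^\mu$ be the greatest monomial of $y$, and assign to $x^\lambda\otimes x^\nu$ the weight $\lambda+\nu$.
For degree reasons $\Delta(x_i)-x_i\otimes1-1\otimes x_i$ involves only the $x_j$ with $j<i$, so its terms have smaller weight
than $x_i\otimes1$. Comparing the terms of weight $\mu$ in $\Delta(y)$ we therefore get
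$$\prod_{i=1}^r(x_i\otimes1+1\otimes x_i)^{\mu_i}=x^\mu\otimes1+1\otimes x^\mu.$$
All $x^\lambda\otimes x^\nu$ with $\lambda+\nu=\mu$ belong to the monomial basis of $H\otimes H$. So only one $\mu_i$ is non-zero,
and $p$ divides $\binom{\mu_i}{h}$ for $0<h<\mu_i$. Thus, $x^\mu=x_i^{p^j}$ with $j<k_i$, contrary to maximality.

Now $q(eC_\xi)\subset D=\zz/p$. Since $q$ is injective on $eV$ by Lemma~\ref{lfree} and $1\in eV$, we obtain $eC_\xi=C^0$.
By Lemma~\ref{lfull} it follows that $C_\xi=AeC_\xi=AC^0=C$.
\end{proof}

We will use Rost nilpotence \cite[Section~8]{CGM05}: every element of the kernel of $\End\Mot(Y)\to\End\Mot(Y_L)$ is nilpotent.

\begin{thm}\label{ttwist}
Let $\xi$ be a $1$-cocycle with maximal $J$-invariant modulo $p$. Then $\tau(R_{p,G}(G))\simeq R_p(\xi)$.
In particular, over a splitting field $L$ of $\xi$ the motive $R_{p,G}(G)$ projects to $R_p(\xi)_L$.

Moreover, if $R_p(\xi)=(Y,\pi)$, then $\pi_L=\rho(f)$ for a projector $f\in A^0$ with $(X,f)\simeq R_{p,G}(G)$.
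\end{thm}
\begin{proof}
Stratifying $Y\times Y=E\times^BX$ by Schubert cells, as in Lemma~\ref{lbruhat}(a), we get
$$\Ch(Y\times Y)=\sum_{w\in W}\pr_1^*\Ch(Y)\cdot\tau(\partial_w).$$
By Lemma~\ref{lrational} the restriction to $L$ therefore maps $\Ch(Y\times Y)$ onto $\rho(A)$.
So it maps $\End\tau(R)$ onto $\rho(eA^0e)$, which is a non-zero quotient of the local ring $eA^0e$.
The kernel consists of nilpotent elements, and hence $\End\tau(R)$ is local too.

Applying $\tau$ to Theorem~\ref{tmain} we have $\Mot(Y)\simeq\bigoplus\tau(R)\{i\}^{\oplus c_i}$.
By the Krull--Schmidt theorem $R_p(\xi)$ is isomorphic to one of the $\tau(R)\{i\}$, and $i=0$, since $\Ch^0(R_p(\xi)_L)\ne0$.
Over $L$ this reads $(X,\rho(e))_L\simeq R_p(\xi)_L$.

Finally, $\pi_L=\rho(a)$ for some $a\in A^0$, and an idempotent power $f$ of $a$ has the same image under $\rho$.
By Proposition~\ref{psummand} the motive $(X,f)$ is a sum of Tate twists of $R$. As $fV$ and $eV$ have the same
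Poincar\'e polynomial, $(X,f)\simeq R$.
\end{proof}

\begin{rem}
Together with Lemma~\ref{lfree} the theorem gives $\Ch(R_p(\xi)_L)\simeq H$ as graded vector spaces. So we have also reproved
\cite[Thm.~5.13]{PSZ08} for maximal $J$-invariant.
Conversely, if the Poincar\'e polynomial of $R_p(\xi)$ is taken as known, as it is in \cite{PS17},
then the isomorphism $\tau(R)\simeq R_p(\xi)$ does not require Lemma~\ref{lrational}.
Indeed, $\tau(R)$ carries $\Ch^0$, so it has $R_p(\xi)$ as a summand, and over $L$ both motives have the Poincar\'e polynomial $P(H,t)$.
\end{rem}

\section{Torsors over a smooth base}\label{secbase}

The functor $\tau$ is defined in the same way for a $G$-torsor $E$ over a smooth scheme $Z$, with values in motives over $Z$.
This yields the decomposition and the bounds on Chow groups from \cite[Section~7]{PS17}.

\begin{cor}
One has $\Mot(E/B)\simeq\bigoplus_{i\ge0}\tau(R)\{i\}^{\oplus c_i}$ over $Z$.
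If $\Ch(E)=\zz/p$, then $P(\Ch(\tau(R)),t)$ is bounded coefficientwise by $\prod_i(1-t^{d_{i,p}})^{-1}$.
If $Z$ is the spectrum of a field, then $\Ch^i(\tau(R))=0$ for $i>\sum_jd_j(p^{k_j}-1)$.
\end{cor}
\begin{proof}
For the first claim apply $\tau$ to Theorem~\ref{tmain}. If $\Ch(E)=\zz/p$, then by~\eqref{fgroth} and induction on the degree
the map $\tau\colon S\to\Ch(E/B)$ is surjective. Hence so is its direct summand $\Ch_G(R)\to\Ch(\tau(R))$.
Finally, the top degree of $C$ is $m=n-\sum_jd_j(p^{k_j}-1)$, and $\tau(R)\{m\}$ is a summand of $\Mot(E/B)$.
So $\Ch^i(\tau(R))$ embeds in $\Ch^{i+m}(E/B)$, which over a field vanishes for $i+m>n$.
\end{proof}

\end{document}
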